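\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\ddc}{dd^c}
\newcommand{\bOmega}{\overline{\Omega}}

\title[A Short Proof of the Deficit Formula]{A Short Proof of the \\ Inhomogeneous Edwards Theorem}
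\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wikstr\"om's dual formula
\[
        \sup\{u(x):u\in\calA,\ u\leq\varphi\text{ on }E\}
        =
        \inf_{\mu\in J_x^E}
        \left(\int_E\varphi\,d\mu-B_{\calA}(x,\mu)\right)
\]
for the Perron envelope of a convex family $\calA$, where $B_{\calA}$ is
the Jensen deficit.  After normalizing the members of $\calA$ at $x$, we
apply the Hahn--Banach theorem once, to an explicit sublinear functional
lying between the minimum and the maximum.  This produces an optimal
Jensen measure directly, for lower semicontinuous data as well as for
continuous data.  The formulas for real and complex Monge--Amp\`ere
subsolutions follow.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Edwards \cite{Edwards} computes Perron envelopes by means of
Jensen measures.  Let $\calF$ be a convex cone of upper semicontinuous
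functions on a compact space $X$, with the constants among its members.
Let $J_x(\calF)$ consist of the probability measures $\mu$ for which
$v(x)\leq\int v\,d\mu$ whenever $v\in\calF$.  The theorem says that
\[
        \sup\{v(x):v\in\calF,\ v\leq\varphi\}
        =
        \inf_{\mu\in J_x(\calF)}\int_X\varphi\,d\mu
\]
for lower semicontinuous $\varphi$.  For its role in pluripotential
theory, see \cite{Sibony,Wikstrom:01,NW}.

The subsolutions of an inhomogeneous equation such as
$(\ddc u)^n=f\,dV$ form only a convex set $\calA$.  Wikstr\"om
\cite{Wikstrom:26} showed that their envelope below data $\varphi$ on a
compact set $E$ is nevertheless represented by the Jensen measures of
the homogeneous problem, provided that one subtracts from
$\int\varphi\,d\mu$ the deficit
\[
        B_{\calA}(x,\mu)
        =
        \inf_{u\in\calA}\left(\int_E u\,d\mu-u(x)\right).
\]

The purpose of this note is to prove that theorem more simply.  Let $m$
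be the value of the envelope at $x$, and translate each $u\in\calA$ so
that $u(x)=m$.  By the definition of $m$, each difference $u-\varphi$
then has nonnegative supremum on $E$.  What must be found is one
probability measure giving all these differences a nonnegative integral.
Any linear functional on $C(E)$ dominated by
\[
        p(g)=\inf_{t>0,\ u\in\calA,\ u(x)=m}\ \sup_E\bigl(g+t(u-\varphi)\bigr)
\]
is such a measure.  The resulting Theorem~\ref{thm:main} contains both
the main theorem of \cite{Wikstrom:26} (Theorem~2.4 there) and its
extension to lower semicontinuous data (Corollary~2.5 there).

The original proof separates a point $(\varphi,c)$, $c>m$, from the
closure of a convex subset of $C(E)\times\R$.  It uses a stability lemma
to place the point outside this closure, determines the signs of the
separating functional, excludes a vertical hyperplane, computes the total
mass, and lets $c$ decrease to $m$.  Semicontinuous data then require a
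second argument, with Kat\v{e}tov--Tong insertion, compactness of the
Jensen class, and an interchange of a supremum and a minimum.  The
closest other proof is that of Di Nezza and Rashkovskii
\cite[Section~3.2]{DNR} for $\omega$-plurisubharmonic envelopes, and it
can be adapted to the present setting.  They show that the envelope is
concave in the data, choose a supporting line along the multiples of the
data, extend it by the convex form of the Hahn--Banach theorem, obtain
positivity by scaling, and reach semicontinuous data by approximation.

We keep the Hahn--Banach theorem, in its basic sublinear form, together
with two closing observations from \cite{Wikstrom:26}: the passage to
continuous majorants, and the recession argument for the Jensen
inequality.  The other steps listed above are no longer needed.  The
envelope is used for the single function $\varphi$, so nothing has to be
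known about its dependence on the data.  Positivity and total mass are
both read off from $p(g)\leq\max g$.  Since $\varphi$ occurs only inside
the definition of $p$, its continuity plays no part.

The device behind $p$ is classical.  It is the auxiliary functional from
the standard proof of the Mazur--Orlicz theorem \cite{MazurOrlicz}; see
Pt\'ak \cite{Ptak} and Simons \cite[Section~1]{Simons}.  Our contribution
is only to observe that, applied to the normalized differences
$u-\varphi$, it proves the deficit formula in one step.  Dual formulas of
the same shape occur in the work of Khabibullin, Rozit and Khabibullina
on envelopes of convex sets \cite{KRK}, and in the theory of convex risk
measures \cite[Chapter~4]{FS}, where $-B_{\calA}$ corresponds to the
minimal penalty function.  The formula can also be viewed as an instance
of Fan's minimax theorem \cite{Fan}.  None of these results is assumed
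below.

Section~\ref{sec:abstract} contains the whole proof.
Sections~\ref{sec:real} and~\ref{sec:complex}, on which it does not
depend, check its hypotheses for real and complex Monge--Amp\`ere
subsolutions.

\section{The Abstract Deficit Formula}\label{sec:abstract}

We work in the setting of \cite[Section~2]{Wikstrom:26}.  Fix a compact
Hausdorff space $E$ and a point $x$, which need not lie in $E$.  Let
$\calA$ be a nonempty family of functions and $\calF$ a cone of
functions.  Each member $u$ of either family has a real value $u(x)$ and
comes with a bounded upper semicontinuous function $u_E$ on $E$, its
trace.  Write $\calP(E)$ for the Radon probability measures on $E$.

We need three textbook facts
\cite[Theorems~5.6 and~7.2, Corollary~7.13]{Folland}.  By the
Hahn--Banach theorem, every sublinear functional on a real vector space
dominates a linear one.  By the Riesz theorem, a positive linear
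functional $L$ on $C(E)$ with $L(1)=1$ is integration against some
$\mu\in\calP(E)$.  Finally, if $\mu\in\calP(E)$ and
$h:E\to[-\infty,+\infty)$ is upper semicontinuous, then
\begin{equation}\label{eq:regularity}
        \int_E h\,d\mu
        =
        \inf\left\{\int_E g\,d\mu:\ g\in C(E),\ g\geq h\right\}.
\end{equation}

\begin{definition}
Given $\varphi:E\to(-\infty,+\infty]$, call $u\in\calA$ a
\emph{competitor} if $u_E\leq\varphi$.  The envelope, the deficit of
$\mu\in\calP(E)$, and the Jensen class are
\begin{align*}
        P_{\calA}\varphi(x)
        &=\sup\{u(x):u\text{ is a competitor}\},\\
        B_{\calA}(x,\mu)
        &=\inf_{u\in\calA}\left(\int_E u_E\,d\mu-u(x)\right),\\
        J_x^E(\calF)
        &=\left\{\mu\in\calP(E):
          v(x)\leq\int_E v_E\,d\mu\text{ for all }v\in\calF\right\}.
\end{align*}
\end{definition}

The hypotheses are those of \cite[Assumption~2.2]{Wikstrom:26}.

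\begin{assumption}\label{ass}
For all $u,w\in\calA$ and $v\in\calF$:
\begin{enumerate}[label=\textup{(\roman*)}]
    \item if $0\leq s\leq1$, then $su+(1-s)w$ lies in $\calA$ and has
    trace at most $su_E+(1-s)w_E$;
    \item if $a\in\R$, then $u+a$ lies in $\calA$ and has trace $u_E+a$;
    \item if $t\geq0$, then $u+tv$ lies in $\calA$ and has trace at most
    $u_E+tv_E$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Inhomogeneous Edwards theorem]\label{thm:main}
Suppose that Assumption~\ref{ass} holds, and let
$\varphi:E\to(-\infty,+\infty]$ be lower semicontinuous.  Then
\begin{equation}\label{eq:main}
        P_{\calA}\varphi(x)
        =
        \inf_{\mu\in J_x^E(\calF)}
        \left(\int_E\varphi\,d\mu-B_{\calA}(x,\mu)\right).
\end{equation}
If $P_{\calA}\varphi(x)$ is finite, the infimum is attained.
\end{theorem}

\begin{proof}
Put $m=P_{\calA}\varphi(x)$.  As $\varphi$ is bounded below, competitors
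exist by (ii), so $m>-\infty$.  Every competitor $u$ and every
probability measure $\mu$ satisfy
$u(x)\leq\int\varphi\,d\mu-B_{\calA}(x,\mu)$, by the definition of the
deficit.  This gives ``$\leq$'' in \eqref{eq:main}.  We may therefore
assume that $m$ is finite, and look for a Jensen measure with
$\int\varphi\,d\mu-B_{\calA}(x,\mu)\leq m$.

Let
\[
        \calH=\{u_E-\varphi:\ u\in\calA,\ u(x)=m\},
\]
which is nonempty by (ii).  Each $h=u_E-\varphi$ in $\calH$ is upper
semicontinuous and bounded above.  Moreover $\sup_E h\geq0$, for if
$h\leq-\varepsilon<0$, then $u+\varepsilon$ is a competitor with value
$m+\varepsilon$ at $x$.  Define
\[
        p(g)=\inf_{t>0,\ h\in\calH}\ \sup_E\,(g+th),
        \qquad g\in C(E).
\]
Since $\min g\leq\sup_E(g+th)\leq\max g+t\sup_E h$, we have
\[
        \min g\leq p(g)\leq\max g .
\]
Rescaling $t$ shows that $p$ is positively homogeneous.  It is also
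subadditive: given $t_1,t_2>0$ and $h_1,h_2\in\calH$, condition (i) with
$s=t_1/(t_1+t_2)$ provides $h\in\calH$ with
$(t_1+t_2)h\leq t_1h_1+t_2h_2$.

Choose a linear functional $L\leq p$.  Applying $L\leq\max$ to $\pm g$
gives $\min g\leq L(g)\leq\max g$, so $L$ is integration against some
$\mu\in\calP(E)$.  If $h\in\calH$ and $g\geq h$ is continuous, then
\[
        -\int_E g\,d\mu\leq p(-g)\leq\sup_E\,(h-g)\leq0 .
\]
Hence $\int h\,d\mu\geq0$ by \eqref{eq:regularity}.  Taking
$h=u_E-u(x)+m-\varphi$, which lies in $\calH$ by (ii), we obtain
\begin{equation}\label{eq:key}
        \int_E u_E\,d\mu-u(x)\geq\int_E\varphi\,d\mu-m
        \qquad\text{for all }u\in\calA .
\end{equation}
Thus $\int\varphi\,d\mu$ is finite and
$\int\varphi\,d\mu-B_{\calA}(x,\mu)\leq m$.  Finally, let $v\in\calF$.
Apply \eqref{eq:key} to $u+tv$, use (iii), divide by $t$, and let
$t\to\infty$.  The result is $\int v_E\,d\mu-v(x)\geq0$, so
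$\mu\in J_x^E(\calF)$.
\end{proof}

\begin{remark}[Conventions]
The inequality ``$\leq$'' did not use regularity of $\mu$, so the theorem
is unchanged if $\calP(E)$ is taken to mean all Borel probability
measures.  One may also allow the value $-\infty$ at $x$, as long as some
member of $\calA$ is finite there.  Functions with this value affect
neither the envelope, nor the deficit, nor the Jensen class, and can be
discarded.
\end{remark}

\section{Real Monge--Amp\`ere Subsolutions}\label{sec:real}

Let $\Omega\subset\R^n$ be a bounded convex domain, and let $\MA_{\R}$
denote the Alexandrov Monge--Amp\`ere measure.  For
$0\leq f\in L^\infty(\Omega)$ put
\[
        \calA_f=\{u\in C(\bOmega)\cap\Conv(\Omega):\MA_{\R}(u)\geq f\,dx\}.
\]
We take $E=\partial\Omega$, with restriction as the trace.  Note that
$\calA_0$ is the cone $C(\bOmega)\cap\Conv(\Omega)$.

\begin{lemma}[Sums of real subsolutions]\label{lem:real}
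If $u_j\in\calA_{f_j}$ and $t_j\geq0$ for $j=1,2$, then
$t_1u_1+t_2u_2\in\calA_f$ with
$f^{1/n}=t_1f_1^{1/n}+t_2f_2^{1/n}$.
\end{lemma}

\begin{proof}
A convex function $u$ has a pointwise Hessian $D^2u$ almost everywhere,
and $\det D^2u$ is the density of the absolutely continuous part of
$\MA_{\R}(u)$; see \cite[Section~4 and Appendix]{McCann}.  So
$\MA_{\R}(u)\geq f\,dx$ if and only if $\det D^2u\geq f$ almost
everywhere.  Now apply Minkowski's inequality
$\det(M+N)^{1/n}\geq\det(M)^{1/n}+\det(N)^{1/n}$, valid for positive
semidefinite matrices, to $t_1D^2u_1$ and $t_2D^2u_2$.
\end{proof}

For continuous $f$ and $\varphi$, the next formula is
\cite[Theorem~4.4]{Wikstrom:26}.

\begin{theorem}[Real deficit formula]\label{thm:real}
Let $x\in\Omega$, and let $J_x^\partial$ be the set of probability
measures on $\partial\Omega$ with barycenter $x$.  If
$\varphi:\partial\Omega\to\R$ is bounded and lower semicontinuous, then
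\[
        P_{\calA_f}\varphi(x)
        =
        \min_{\mu\in J_x^\partial}
        \left(\int_{\partial\Omega}\varphi\,d\mu-B_{\calA_f}(x,\mu)\right).
\]
\end{theorem}

\begin{proof}
The class $\calA_f$ contains a large multiple of $|y|^2$.  For the pair
$(\calA_f,\calA_0)$, condition (ii) is clear, and Lemma~\ref{lem:real}
gives (i) on taking $f_1=f_2=f$ and (iii) on taking $f_1=f$, $f_2=0$.
Competitors are bounded by $\sup\varphi$, so the envelope is finite and
Theorem~\ref{thm:main} applies.  It remains to identify the Jensen class.
Testing against the coordinate functions and their negatives shows that a
Jensen measure has barycenter $x$.  Conversely, if $\mu$ has barycenter
$x$ and $v\in\calA_0$, integrating an affine minorant of $v$ that touches
at $x$ gives $v(x)\leq\int v\,d\mu$.
\end{proof}

\section{Complex Monge--Amp\`ere Subsolutions}\label{sec:complex}

Let $\Omega\subset\C^n$ be a bounded domain.  For
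$0\leq f\in L^\infty(\Omega)$, consider the bounded and the continuous
subsolutions in the sense of Bedford and Taylor \cite{BT},
\[
        \calQ_f^b
        =\{u\in\PSH(\Omega)\cap L^\infty(\Omega):(\ddc u)^n\geq f\,dV\},
        \qquad
        \calQ_f^c=\calQ_f^b\cap C(\bOmega).
\]
The trace on $E=\partial\Omega$ is
$u_E(\zeta)=\limsup_{\Omega\ni z\to\zeta}u(z)$.  Below, $\bullet$ stands
for either $b$ or $c$.

\begin{lemma}[Sums of complex subsolutions]\label{lem:complex}
If $u_j\in\calQ^\bullet_{f_j}$ and $t_j\geq0$ for $j=1,2$, then
$t_1u_1+t_2u_2\in\calQ^\bullet_f$ with
$f^{1/n}=t_1f_1^{1/n}+t_2f_2^{1/n}$.
\end{lemma}

\begin{proof}
As in \cite{Wikstrom:26}, we use the mixed Monge--Amp\`ere inequality
\cite[Theorem~1.3]{Dinew}.  For bounded plurisubharmonic functions with
$(\ddc u_j)^n\geq f_j\,dV$, it gives
\[
        (\ddc u_1)^k\wedge(\ddc u_2)^{n-k}
        \geq f_1^{k/n}f_2^{(n-k)/n}\,dV,
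        \qquad 0\leq k\leq n .
\]
Multiply by $\binom nk t_1^kt_2^{n-k}$ and sum over $k$.
\end{proof}

For continuous $f$ and $\varphi$, the two cases of the following formula
are Theorem~5.3 and Proposition~5.8 of \cite{Wikstrom:26}.

\begin{theorem}[Complex deficit formula]\label{thm:complex}
If $x\in\Omega$ and $\varphi:\partial\Omega\to\R$ is bounded and lower
semicontinuous, then
\[
        P_{\calQ_f^\bullet}\varphi(x)
        =
        \min_{\mu\in J_x^{\partial\Omega}(\calQ_0^\bullet)}
        \left(\int_{\partial\Omega}\varphi\,d\mu
        -B_{\calQ_f^\bullet}(x,\mu)\right).
\]
\end{theorem}

\begin{proof}
The class $\calQ_f^\bullet$ contains a large multiple of $|z|^2$.
Lemma~\ref{lem:complex} shows that it is convex and stable under addition
of members of $\calQ_0^\bullet$, which include the constants.  The trace
conditions in Assumption~\ref{ass} hold because $\limsup$ is sublinear
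and commutes with addition of constants.  By the maximum principle the
envelope is at most $\sup\varphi$.  Apply Theorem~\ref{thm:main} to the
pair $(\calQ_f^\bullet,\calQ_0^\bullet)$.
\end{proof}

\end{document}
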